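# Relative entropy without the chain rule: coin axioms for all stochastic matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkis and Zanasi axiomatised the Kullback–Leibler and Rényi divergences of stochastic matrices using two implications, a chain rule and a maximum rule. For the Kronecker product, their theorem covers dimensions that are powers of two. We remove this restriction and show that the chain rule can be replaced by the value of the divergence on two coins. Both implications can even be replaced by one premise-free scheme about controlled coins. We then determine exactly when premise-free axioms of bounded width suffice: only for the Kronecker product, and only at orders $0$ and $\infty$. In every other case, axioms with $k$ columns lose a factor $N/k$ on matrices with $N$ columns. Finally, we show that Rényi divergence is determined by the composition inequality and its values on coins if and only if its order lies outside $(0,1)$.

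## 1. Introduction

### 1.1 Setting

A *channel* $A:X\to Y$ between finite sets is a stochastic matrix with columns $A_x$. We write $A;B$ for composition in diagrammatic order. A distribution is a channel with one column, and $\delta_y$ is a point mass. The Rényi divergence of order $\alpha\in[0,\infty]$ is

$$D_\alpha(P\|Q)=\frac1{\alpha-1}\log\sum_{y:\,P(y)Q(y)>0}P(y)^\alpha Q(y)^{1-\alpha}\qquad(\alpha\ne1,\infty),$$

$$D_1(P\|Q)=\sum_{P(y)>0}P(y)\log\frac{P(y)}{Q(y)},\qquad D_\infty(P\|Q)=\max_{P(y)>0}\log\frac{P(y)}{Q(y)}.$$

For $\alpha\ge1$ the value is instead $\infty$ if $\operatorname{supp}P\not\subseteq\operatorname{supp}Q$. For channels, $D_\alpha(A\|B)=\max_xD_\alpha(A_x\|B_x)$, where the empty maximum is $0$.

We fix $\alpha$ and write $D=D_\alpha$. Let $\mathrm{coin}(p)$ be the distribution on $2=\{0,1\}$ with mass $p$ at $1$, and put
$$d(p,q)=D(\mathrm{coin}(p)\|\mathrm{coin}(q)).$$
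We use the standard inequality [3]

$$D(A;A'\|B;B')\le D(A\|B)+D(A'\|B'),\tag{1}$$

and its analogues for the Kronecker product $\otimes$ and the direct sum $\oplus$. The case $A'=B'$ is data processing.

A *calculus* is a symmetric monoidal theory whose terms of each type, modulo its equations, correspond bijectively to the channels of that type. We therefore identify terms with channels. We consider three calculi.

* $\mathsf F^\oplus$ has all finite sets and the product $\oplus$. It is due to Fritz [4, Theorem 3.14].
* $\mathsf B^\otimes$ has the sets $2^n$ and the product $\otimes$. It is generated by copy, discard, AND, NOT and coins, and is due to Piedeleu, Torres-Ruiz, Silva and Zanasi [5, Theorem 3.13].
* $\mathsf F^\otimes$ has all finite sets and the product $\otimes$. We construct it in Section 2.

We use the logic of [1]. Its quantitative judgements are $A=_\varepsilon B$ with $\varepsilon\in[0,\infty]$. Besides equational reasoning, it has the following rules, where $\square$ is the monoidal product.

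* **Refl:** $A=_0A$.
* **Mon:** from $A=_\varepsilon B$ infer $A=_{\varepsilon'}B$ for $\varepsilon'\ge\varepsilon$.
* **Cont:** from $A=_{\varepsilon_i}B$ for all $i$, infer $A=_{\inf_i\varepsilon_i}B$.
* **Seq, Par:** from $A=_\varepsilon B$ and $A'=_{\varepsilon'}B'$, infer $A;A'=_{\varepsilon+\varepsilon'}B;B'$ and $A\square A'=_{\varepsilon+\varepsilon'}B\square B'$.

(In [1], Refl is listed as an axiom of each theory.) A *theory* $\mathcal T$ adds further axioms, possibly with premises. Let $\operatorname{dist}_{\mathcal T}(A,B)$ be the infimum of those $\varepsilon$ for which $A=_\varepsilon B$ is derivable. The theory is *sound* if $\operatorname{dist}_{\mathcal T}\ge D$ and *complete* if $\operatorname{dist}_{\mathcal T}\le D$.

### 1.2 Previous results

The best previous result known to me is that of Sarkis and Zanasi [1, §§4–5]. For every $\alpha$, the following two implications form a sound and complete theory over $\mathsf B^\otimes$ and over $\mathsf F^\oplus$.

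* **Chain** passes from bounds $\varepsilon_1,\varepsilon_0$ on two pairs of conditional distributions to a bound on the joint distributions. For $\alpha=1$ the bound is $d(p,q)+p\varepsilon_1+(1-p)\varepsilon_0$.
* **Max** passes from $A_i=_{\varepsilon_i}B_i$, for $i=0,1$, to the bound $\max(\varepsilon_0,\varepsilon_1)$. For $\oplus$, its conclusion compares $A_1\oplus A_0$ with $B_1\oplus B_0$. For $\otimes$, it compares $(\mathrm{id}_2\otimes A_1\otimes A_0);\mathrm{if}$ with $(\mathrm{id}_2\otimes B_1\otimes B_0);\mathrm{if}$, where $\mathrm{if}(i,y_1,y_0)=y_i$.

To express these rules, they extend the quantitative monoidal algebra of [2] with implicational axioms. They restrict $\otimes$ to powers of two because no presentation of the full category was available. This gap is also noted in [6, §5.6].

### 1.3 New results

For $\mathbf p\in[0,1]^X$, let $T_{\mathbf p}:X\to X\times2$ be the channel $x\mapsto\delta_x\otimes\mathrm{coin}(p_x)$. Consider two schemes without premises:

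$$\textbf{Coin:}\quad \mathrm{coin}(p)=_{d(p,q)}\mathrm{coin}(q),\qquad\qquad \textbf{Coins:}\quad T_{\mathbf p}=_{\max_xd(p_x,q_x)}T_{\mathbf q}.$$

In $\mathsf F^\oplus$, $T_{\mathbf p}$ is just $\bigoplus_x\mathrm{coin}(p_x)$.

**Theorem A (completeness).** *For every $\alpha\in[0,\infty]$, over each of $\mathsf F^\otimes$, $\mathsf B^\otimes$ and $\mathsf F^\oplus$:*

1. *Coins alone is sound and complete.*
2. *Coin together with Max is sound and complete.*

*If $\alpha\in\{0,\infty\}$, then Coin alone is sound and complete over $\mathsf F^\otimes$ and $\mathsf B^\otimes$. In all these cases, $A=_{D(A\|B)}B$ has a finite derivation that does not use Cont.*

Coin is the instance of Chain with trivial conditionals. So part 2 implies all four completeness theorems of [1], and part 1 shows that implicational axioms are not needed at all.

The scheme Coins has instances with arbitrarily many columns. The next theorem shows that this cannot be avoided. Say that a theory has *width $k$* if its axioms have no premises and compare channels with at most $k$ columns. The number of axioms and the number of rows are unrestricted. All the logical rules, including Cont, remain available at all types.

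**Theorem B (width).** *Let $1\le k<N$.*

1. *Let $0<\alpha<\infty$ and $0<\rho<N/k$. Let $X$ be an object of $\mathsf F^\otimes$ or $\mathsf B^\otimes$ with $N$ elements. There are $A,B:X\to2$ with $0<D(A\|B)<\infty$ such that every sound theory $\mathcal T$ of width $k$ has $\operatorname{dist}_{\mathcal T}(A,B)\ge\rho\,D(A\|B)$.*
2. *Over $\mathsf F^\oplus$, for every $\alpha\in[0,\infty]$, the same holds with $\rho=N/k$ for some $A,B:N\to2N$.*
3. *Over $\mathsf F^\otimes$ and $\mathsf F^\oplus$, some sound theory of width $k$ has $\operatorname{dist}_{\mathcal T}\le\lceil N/k\rceil D$ on all channels with $N$ columns.*

*Consequently, a sound and complete theory of finite width exists if and only if the product is $\otimes$ and $\alpha\in\{0,\infty\}$.*

The last result involves no syntax. Call a $[0,\infty]$-valued function $\Delta$ on pairs of finite distributions *compositional* if $\Delta(P\|P)=0$ and, for all channels $K,L$,
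$$\Delta(P;K\|Q;L)\le\Delta(P\|Q)+\max_y\Delta(K_y\|L_y).$$

**Theorem C (characterisation).** *For every $\alpha$, $D_\alpha$ is the greatest compositional function that agrees with $D_\alpha$ on coins. It is the only such function if and only if $\alpha\notin(0,1)$.*

In particular, this characterises KL divergence without superadditivity or semicontinuity, which are assumed for example in [10]. In exchange, the values on coins are prescribed.

The difficulty in Theorem A is that Seq charges for the *worst* branch of a computation, whereas Chain charges an *average*. We must therefore generate a pair of channels by coin tosses so that no branch costs more than the divergence itself. Decomposing experiments over time is a familiar idea in the theory of expected information cost [9]. Here the simulation has to be exact, finite, and optimal on every path.

## 2. A calculus for all finite sets

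We extend $\mathsf B^\otimes$ by splitting idempotents, a standard categorical construction, and by adding the empty set. There is one sort $\mathbf n$ for each $n\in\mathbb N$, interpreted as $\{0,\dots,n-1\}$. The sort $\mathbf 2$ is the existing Boolean sort. The empty word of sorts is $I$.

For $n\ge1$, $n\ne2$, add generators $e_n:\mathbf n\to\mathbf 2^{n-1}$ and $r_n:\mathbf 2^{n-1}\to\mathbf n$, with equations

$$e_n;r_n=\mathrm{id},\qquad r_n;e_n=\pi_{n-1}.\tag{2}$$

Here $\pi_m$ is the Boolean circuit $(b_1,\dots,b_m)\mapsto(b_1,\,b_1\wedge b_2,\,\dots,\,b_1\wedge\dots\wedge b_m)$. We interpret $e_n(i)$ as $1^i0^{n-1-i}$, and $r_n$ as counting leading ones.

Add also generators $!:\mathbf 0\to I$ and $\mathrm{cp}:\mathbf 0\to\mathbf 0\mathbf 0$, with equations

$$\mathrm{cp};(!\otimes\mathrm{id}_{\mathbf 0})=\mathrm{id}_{\mathbf 0},\qquad(\mathrm{id}_{\mathbf 0}\otimes{!});\mathrm{cp}=\mathrm{id}_{\mathbf{00}},\qquad\mathrm{id}_{\mathbf 0}\otimes(\mathrm{discard};\mathrm{coin}(0))=\mathrm{id}_{\mathbf{02}}.\tag{3}$$

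All these equations hold for channels. Call the resulting theory $\mathsf F^\otimes$.

**Proposition 1.** *The interpretation of $\mathsf F^\otimes$ in stochastic matrices with the Kronecker product is full, faithful and surjective on objects.*

It is thus a symmetric monoidal equivalence. No presentation by sorts can be bijective on objects, since $(\mathbb N,\times)$ is not a free monoid.

*Proof.* Consider terms $u\to v$, where $u$ and $v$ are words of sorts.

Suppose first that $u$ does not contain $\mathbf 0$. No generator creates a $\mathbf 0$-wire from other wires, so such terms contain no $\mathbf 0$-wire. If $v$ contains $\mathbf 0$, there are neither terms nor channels. Otherwise, tensor the maps $e_n$ and $r_n$ to obtain encoders $e_u,e_v$ and decoders $r_u,r_v$, using identities on $\mathbf 2$. Then $e_u;r_u=\mathrm{id}$.

For every term $f:u\to v$, the term $r_u;f;e_v$ is provably equal to a term of $\mathsf B^\otimes$. For generators, identities and symmetries, this follows from (2) and naturality of symmetry. The property is preserved by $\otimes$. It is preserved by composition because we can insert $e_w;r_w=\mathrm{id}$ at the intermediate word $w$. Since
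$$f=e_u;(r_u;f;e_v);r_v,$$
faithfulness follows from that of $\mathsf B^\otimes$. The same formula, read for a channel $f$, gives fullness.

Now suppose that $u$ contains $\mathbf 0$. Up to symmetry, $u=\mathbf 0u'$. There is exactly one channel $u\to v$. A term exists: discard $u'$, copy or discard the $\mathbf 0$-wire as required, and create the other outputs from coins and the $r_n$. It remains to prove that any two terms $f,g:u\to v$ are equal.

Define $!_w:w\to I$ by discarding each wire, after encoding it if necessary. Every term $h:w\to w'$ satisfies $h;!_{w'}={!_w}$. It suffices to check this on generators, where it follows from the first case and the first equation of (3).

The map $\theta_w=\mathrm{id}_{\mathbf 0}\otimes{!_w}$ is a split monomorphism. For $w=\mathbf 0$ and $w=\mathbf 2$ this is stated in (3). The general case follows from
$$\theta_{ww'}=(\theta_w\otimes\mathrm{id}_{w'});\theta_{w'},\qquad\theta_{\mathbf n}=(\mathrm{id}_{\mathbf 0}\otimes e_n);\theta_{\mathbf 2^{n-1}}.$$
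Since $(\mathrm{id}_{\mathbf 0}\otimes f);\theta_v=\theta_u=(\mathrm{id}_{\mathbf 0}\otimes g);\theta_v$, we obtain $\mathrm{id}_{\mathbf 0}\otimes f=\mathrm{id}_{\mathbf 0}\otimes g$. Finally,
$$f=(\mathrm{cp}\otimes\mathrm{id}_{u'});(\mathrm{id}_{\mathbf 0}\otimes f);(!\otimes\mathrm{id}_v),$$
and likewise for $g$. Hence $f=g$. ∎

## 3. Exact simulation on a fixed schedule

A *schedule* is a finite list of numbers in $[0,\infty]$. A pair $(P,Q)$ of distributions on $Y$ *runs on* the empty schedule if $P=Q$. It runs on $(\varepsilon,s)$ if

$$P=pP_1+(1-p)P_0,\qquad Q=qQ_1+(1-q)Q_0,\qquad d(p,q)\le\varepsilon,\tag{4}$$

for some $p,q$ and some pairs $(P_1,Q_1)$, $(P_0,Q_0)$ that both run on $s$. Thus each coin may depend on earlier outcomes, but its budget may not. The following facts are immediate, using coins with $p=q$ in (S1) and (S3).

* **(S1)** The pair $(P,P)$ runs on every schedule. A pair that runs on $s$ still runs if we increase entries of $s$ or prefix new entries.
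* **(S2)** A pair supported on at most two points runs on the one-entry schedule $(D(P\|Q))$.
* **(S3)** If finitely many pairs $(P_j,Q_j)$ run on $s$, then each convex combination $\sum_j\lambda_j(P_j,Q_j)$ runs on $(0,\dots,0,s)$, for sufficiently many zeros.

**Theorem 2.** *For all $\alpha$ and all $A,B:X\to Y$, there is a single schedule, with sum exactly $D(A\|B)$, on which every pair $(A_x,B_x)$ runs.*

### 3.1 The extreme cases

Put $E=D(A\|B)$. In the following three cases the coins can be chosen independently of $x$.

**The case $E=\infty$.** Put $M_{x,1}=A_x$ and $M_{x,0}=B_x$. Then $A=(\mathrm{id}\otimes\mathrm{coin}(1));M$ and $B=(\mathrm{id}\otimes\mathrm{coin}(0));M$. The schedule is $(\infty)$.

**The case $\alpha=\infty$, $E<\infty$.** This construction is standard. With $a=e^{-E}$ we have $B_x\ge aA_x$, so $B_x=aA_x+(1-a)W_x$ for some distribution $W_x$. Put $M_{x,1}=A_x$ and $M_{x,0}=W_x$. Then $A=(\mathrm{id}\otimes\mathrm{coin}(1));M$ and $B=(\mathrm{id}\otimes\mathrm{coin}(a));M$, and $d(1,a)=E$.

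**The case $\alpha=0$, $E<\infty$.** Again put $a=e^{-E}$. Let $G_x$ be $B_x$ conditioned on $\operatorname{supp}A_x$. Then $B_x\ge aG_x$, and some $t\in(0,1)$ satisfies $A_x\ge tG_x$ for all $x$. Write
$$A_x=tG_x+(1-t)U_x,\qquad B_x=aG_x+(1-a)W_x$$
with distributions $U_x,W_x$. Put $M_{x,1,1}=M_{x,0,0}=G_x$, $M_{x,0,1}=U_x$ and $M_{x,1,0}=W_x$. Then
$$A=(\mathrm{id}\otimes\mathrm{coin}(t)\otimes\mathrm{coin}(1));M,\qquad B=(\mathrm{id}\otimes\mathrm{coin}(1)\otimes\mathrm{coin}(a));M.$$
Here $d(t,1)=0$ and $d(1,a)=E$, so the schedule is $(0,E)$.

For the rest of this section, $0<\alpha<\infty$.

### 3.2 Balanced splits

Let $P,Q$ be strictly positive distributions on a finite set $S$. For nonzero $w\in[0,1]^S$, put
$$p_w=\sum_yw(y)P(y),\qquad q_w=\sum_yw(y)Q(y),\qquad V(w)=D\big(wP/p_w\,\big\|\,wQ/q_w\big).$$
Directly from the definitions,

$$\sum wP^\alpha Q^{1-\alpha}=p_w^\alpha q_w^{1-\alpha}e^{(\alpha-1)V(w)}\quad(\alpha\ne1),\qquad\sum wP\log\frac PQ=p_w\log\frac{p_w}{q_w}+p_wV(w)\quad(\alpha=1).$$

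So $V$ is continuous on $[0,1]^S\setminus\{0\}$, and it is unchanged by rescaling $w$.

If $w$ and $1-w$ are both nonzero, they give a decomposition of the form (4). Its coin pair is $(p_w,q_w)$, and its branches have divergences $V(w)$ and $V(1-w)$. Adding the identities above for $w$ and $1-w$ yields

$$V(w)=V(1-w)=c\quad\Longrightarrow\quad D(P\|Q)=d(p_w,q_w)+c.\tag{5}$$

For such a balanced split, charging the worst branch loses nothing.

**Lemma 3 (two tosses).** *Let $P,Q$ be any distributions with $D(P\|Q)\le E<\infty$. Then $(P,Q)$ is a finite convex combination of pairs, each of which runs on a schedule $(t,E-t)$ for some $t\in[0,E]$.*

*Proof.* We first reduce to three points by a Carathéodory argument of the kind used in [8]. Let $S=\operatorname{supp}P\cup\operatorname{supp}Q$. Put $h=P^\alpha Q^{1-\alpha}$ if $\alpha\ne1$ and $h=P\log(P/Q)$ if $\alpha=1$, with $h=0$ wherever $PQ=0$. The set
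$$\Big\{v\in\mathbb R_{\ge0}^S:\ \sum vP=1,\ \sum vQ=1,\ \sum vh=\sum h\Big\}$$
is a polytope, bounded because $P+Q>0$ on $S$. For each $v$ in it, $(vP,vQ)$ is a pair of distributions with divergence $D(P\|Q)$. Its vertices have at most three nonzero coordinates, and the constant vector $1$ is a convex combination of vertices.

We may therefore assume $|S|\le3$. By (S1), it suffices to find a two-entry schedule with sum $D(P\|Q)$. If $|S|\le2$, use (S2) and prefix a zero. So let $|S|=3$.

*Suppose $P$ and $Q$ are strictly positive on $S$.* Move $w$ along the polygonal path
$$(1,0,0)\to(1,1,0)\to(0,1,0)\to(0,1,1).$$
The endpoints are complementary, so $V(w)-V(1-w)$ takes opposite values at them. Hence $V(w)=V(1-w)=c$ at some point of the path. Every point of the path has one coordinate equal to $0$ and one equal to $1$. Both branches are therefore supported on at most two points, and they run on $(c)$ by (S2). So $(P,Q)$ runs on $(d(p_w,q_w),c)$, whose sum is $D(P\|Q)$ by (5).

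*Suppose $P(y)=0$ for some $y\in S$.* Finiteness of the divergence gives $q=1-Q(y)>0$. Let $Q'$ be $Q$ conditioned on $S\setminus\{y\}$. Use the coin pair $(1,q)$ with branches $(P,Q')$ and $(\delta_y,\delta_y)$. Both branches run on $(D(P\|Q'))$, and
$$D(P\|Q)=-\log q+D(P\|Q')=d(1,q)+D(P\|Q').$$

*Suppose $Q(y)=0$ for some $y\in S$.* Finiteness forces $\alpha<1$ and $p=1-P(y)>0$. Let $P'$ be $P$ conditioned on $S\setminus\{y\}$. Use the coin pair $(p,1)$ with branches $(P',Q)$ and $(\delta_y,\delta_y)$. Now
$$D(P\|Q)=\tfrac{\alpha}{\alpha-1}\log p+D(P'\|Q)=d(p,1)+D(P'\|Q).\qquad∎$$

The numbers $t$ in Lemma 3 vary from one component to another. The next lemma lets us synchronise them.

**Lemma 4 (refinement).** *Let $\varepsilon,\varepsilon'<\infty$. A pair that runs on $(s,\varepsilon+\varepsilon',s')$ also runs on $(s,\varepsilon,\varepsilon',s')$.*

*Proof.* By induction on the length of $s$, we may assume that $s$ is empty. It suffices to show that whenever $e=d(p,q)\le\varepsilon+\varepsilon'$, there are numbers $a,b,a_i,b_i\in[0,1]$ with

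$$p=aa_1+(1-a)a_0,\qquad q=bb_1+(1-b)b_0,\qquad d(a,b)\le\varepsilon,\qquad d(a_i,b_i)\le\varepsilon'.\tag{6}$$

Indeed, given (4) with branches running on $s'$, the two pairs $\big(a_iP_1+(1-a_i)P_0,\ b_iQ_1+(1-b_i)Q_0\big)$ run on $(\varepsilon',s')$. The coin pair $(a,b)$ combines them into $(P,Q)$.

If $e\le\varepsilon'$, take $a=b$ and $(a_i,b_i)=(p,q)$. If $e\le\varepsilon$, take $(a,b)=(p,q)$ and $a_i=b_i=i$. In the remaining case, $0<\varepsilon'<e$.

Suppose $p,q\in(0,1)$, and consider the function $V$ of the pair $(\mathrm{coin}(p),\mathrm{coin}(q))$. We have $V(1,0)=V(0,1)=0$ and $V(1,1)=e$. By continuity there are $x,y\in(0,1)$ with $V(1,x)=V(y,1)=\varepsilon'$. Put
$$w=\frac{1-y}{1-xy}\,(1,x),\qquad\text{so that}\qquad1-w=\frac{1-x}{1-xy}\,(y,1).$$
Then $V(w)=V(1-w)=\varepsilon'$. By (5), $d(p_w,q_w)=e-\varepsilon'\le\varepsilon$. This split gives (6).

Otherwise, after exchanging the two faces if necessary, $p=1$ or $q=1$. The other parameter is positive because $e<\infty$. We have $d(1,q)=-\log q$ and, for $\alpha<1$, $d(p,1)=\frac\alpha{\alpha-1}\log p$. These are the only cases with $0<e<\infty$, so $d(p^\lambda,q^\lambda)=\lambda e$ for $0<\lambda<1$. With $\lambda=\varepsilon'/e$, take
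$$(a,b)=(p^{1-\lambda},q^{1-\lambda}),\qquad(a_1,b_1)=(p^\lambda,q^\lambda),\qquad(a_0,b_0)=(0,0).\qquad∎$$

*Proof of Theorem 2.* By Section 3.1, we may assume $0<\alpha<\infty$ and $E=D(A\|B)<\infty$. Apply Lemma 3, with this $E$, to every column pair. List all the resulting numbers $t$, with repetitions, as $t_1\le\dots\le t_m$, and put
$$s=(t_1,\ t_2-t_1,\ \dots,\ t_m-t_{m-1},\ E-t_m).$$
Each schedule $(t_j,E-t_j)$ can be turned into $s$ by repeatedly splitting entries. By Lemma 4, every component of every column pair runs on $s$. By (S3) and (S1), all column pairs run on a common schedule $(0,\dots,0,s)$, whose sum is $E$. ∎

## 4. Proof of Theorem A

Coin, Coins and Max are sound because the divergence of channels is the maximum over columns. The logical rules are sound by (1) and its analogues.

**Part 1.** We claim that if all column pairs of $A,B:X\to Y$ run on a schedule with sum $E$, then Coins derives $A=_EB$. We use induction on the length of the schedule.

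For the empty schedule, $A=B$ and Refl applies. For a schedule $(\varepsilon,s)$, choose a decomposition (4) for each column. Together these give
$$A=T_{\mathbf p};A',\qquad B=T_{\mathbf q};B',$$
where $\max_xd(p_x,q_x)\le\varepsilon$ and all column pairs of $A',B':X\times2\to Y$ run on $s$. The set $X\times2$ is an object of the same calculus, so these two equalities are provable in it. Now apply Coins, Mon, the induction hypothesis and Seq. This proves the claim, and Theorem 2 gives part 1.

**Part 2.** It suffices to derive Coins from Coin and Max. If $X$ is empty, use Refl. In $\mathsf F^\oplus$, apply Max repeatedly to $\bigoplus_x\mathrm{coin}(p_x)$.

In the tensor calculi, put $A=T_{\mathbf p}$, $B=T_{\mathbf q}$ and $\varepsilon=\max_xd(p_x,q_x)$. Coin, Refl, Par and Mon give $A_x=_\varepsilon B_x$ for each $x$. For each nonempty $S\subseteq X$ we construct channels $A^S,B^S$ with domain $X$ that agree with $A,B$ on $S$, together with a derivation of $A^S=_\varepsilon B^S$.

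For $S=\{x\}$, discard the input and apply $A_x$, respectively $B_x$. To add a point $x$ to $S$, let $R:X\to2\times X$ send $z$ to $(1_S(z),z)$, and put
$$A^{S\cup\{x\}}=R;(\mathrm{id}_2\otimes A^S\otimes A_x);\mathrm{if}.$$
Define $B^{S\cup\{x\}}$ in the same way. Max, Refl and Seq give the required judgement. Taking $S=X$ derives Coins.

**Orders $0$ and $\infty$.** In the tensor calculi, apply Coin, Refl, Par and Seq to the factorisations of Section 3.1.

All these derivations are finite and avoid Cont. ∎

## 5. Proof of Theorem B

### 5.1 A normal form for derivations

Call a pair of channels $(K,L)$ a *$k$-step of cost $\varepsilon$* if there are $k$ pairs of distributions $(P_i,Q_i)$, each with $D(P_i\|Q_i)\le\varepsilon$, such that every column pair has the form
$$(K_u,L_u)=(P_i;M,\ Q_i;M).$$
The index $i$ and the channel $M$ may depend on $u$. By data processing, $D(K\|L)\le\varepsilon$.

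**Lemma 5.** *Let $\mathcal T$ be a sound theory of width $k$, and suppose $\operatorname{dist}_{\mathcal T}(A,B)<E<\infty$. Then*
$$A=K_1;\dots;K_n,\qquad B=L_1;\dots;L_n,$$
*where $(K_t,L_t)$ is a $k$-step of cost $\varepsilon_t$ and $\sum_t\varepsilon_t\le E$. Over $\mathsf F^\oplus$, we may also require that $K_t$ and $L_t$ differ in at most $k$ columns.*

*Proof.* Call a judgement $A=_\varepsilon B$ *good* if such a factorisation exists for every finite $E>\varepsilon$. Axioms and instances of Refl are good, using one step. Mon preserves goodness. So does Cont, because $E>\inf_i\varepsilon_i$ implies $E>\varepsilon_i$ for some $i$. For Seq, concatenate the factorisations.

For Par, write $A\square A'=(A\square\mathrm{id});(\mathrm{id}\square A')$. Taking the product of a step with an identity only repeats or relabels its column pairs, or adds pairs of equal columns. The latter arise from constant channels $M$. So the result is a $k$-step of the same cost. For $\oplus$, the number of differing columns is unchanged.

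Hence every derivable judgement is good. ∎

### 5.2 Direct sums, and the upper bound

**Proof of part 2.** Let $A=\mathrm{coin}(1)^{\oplus N}$ and $B=\mathrm{coin}(1/2)^{\oplus N}$. Every column pair has divergence $\log2$. Take a factorisation as in Lemma 5.

Let $R_t(x)$ be the support of $(K_1;\dots;K_{t-1})_x$. For fixed $t$, these sets are pairwise disjoint. Indeed, a common element of $R_t(x)$ and $R_t(x')$ would lead to a common element of the supports of $A_x$ and $A_{x'}$. Say that step $t$ *affects* $x$ if $K_t$ and $L_t$ differ in some column indexed by $R_t(x)$. Each step affects at most $k$ inputs.

Fix $x$. In each step that does not affect $x$, replace $K_t$ by $L_t$. This leaves the evolution started at $x$ unchanged. So (1) gives
$$\log2\le\sum_{t\text{ affects }x}\varepsilon_t.$$
Summing over $x$ gives $N\log2\le kE$. This holds for every finite $E>\operatorname{dist}_{\mathcal T}(A,B)$, which proves part 2. ∎

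**Proof of part 3.** Take as axioms all true judgements with at most $k$ columns. Split the domain into $m=\lceil N/k\rceil$ consecutive blocks of size at most $k$. Let $A^i,B^i$ be the restrictions of $A,B$ to block $i$. Each $A^i=_{D(A\|B)}B^i$ is an axiom.

For $\oplus$, the channel $A$ is $A^1\oplus\dots\oplus A^m$ followed by merging the outputs. For $\otimes$, record the block $i$ containing the input, feed the input to $A^i$, feed fixed dummy inputs to the other $A^j$, and select output $i$. The same contexts produce $B$ from the $B^i$. Par and Seq give the bound $mD(A\|B)$. ∎

### 5.3 Kronecker products

Let $0<\alpha<\infty$. We will give each column a rare event, with likelihood ratios that differ from $1$ on widely separated scales. We then show that one pair of distributions can contribute efficiently to only one scale. Contributions are measured by the hockey-stick divergences
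$$H_\gamma(P,Q)=\sum_y\big(P(y)-\gamma Q(y)\big)_+\qquad(\gamma\ge1),$$
which satisfy data processing.

Put $\mathrm{Hel}^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2$ and $\kappa=\max\{1,(1-\alpha)/\alpha\}$. We have

$$H_1(P,Q)^2\le\mathrm{Hel}^2(P,Q)\le D_{1/2}(P\|Q)\le\kappa\,D(P\|Q).\tag{7}$$

The first inequality is Cauchy–Schwarz. The second follows from $D_{1/2}=-2\log(1-\mathrm{Hel}^2/2)$. The third follows from monotonicity of Rényi divergence in its order [7]. For $\alpha<1/2$ it also uses the symmetry of $D_{1/2}$ and the identity $D_{1-\alpha}(Q\|P)=\frac{1-\alpha}\alpha D_\alpha(P\|Q)$.

The next lemma says that hockey-stick divergences are almost subadditive when the total budget is small. Its error term does not depend on the number of steps.

**Lemma 6.** *Let $A=K_1;\dots;K_n$ and $B=L_1;\dots;L_n$, with $\sum_tD(K_t\|L_t)\le E<\infty$. For all $\gamma\ge1$, all $\beta>1$ and every input $x$,*
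$$H_{\beta\gamma}(A_x,B_x)\le\sum_{t=1}^n\max_uH_\gamma(K_{t,u},L_{t,u})+\frac{(\kappa E)^{3/2}}{(1-\beta^{-1/2})^2}.$$

*Proof.* Let $P,Q$ be the laws of the trajectories of the two processes started at $x$. For a history $h$, that is, an initial segment of a trajectory, write $P(h),Q(h)$ for its probabilities. Put
$$G(h)=\big(P(h)-\beta\gamma Q(h)\big)_+.$$
By data processing, $H_{\beta\gamma}(A_x,B_x)$ is at most the sum of $G$ over complete trajectories.

Call $h$ *high* if $P(h)>\beta Q(h)$. The empty history is not high. Let $\mathcal S$ be the set of high histories with no high proper prefix. A complete trajectory with $G>0$ is high, so it has a unique prefix in $\mathcal S$.

For $h\in\mathcal S$, let $P^h,Q^h$ be the laws of the continuation, defined by the remaining channels. Applying (1) to the channels that also record the history gives $D(P^h\|Q^h)\le E$. In the same way, $D(P\|Q)\le E$. For each continuation $z$,
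$$P(hz)-\beta\gamma Q(hz)=\big(P(h)-\beta\gamma Q(h)\big)Q^h(z)+P(h)\big(P^h(z)-Q^h(z)\big).$$
Take positive parts, sum over $z$, and use (7). This gives $\sum_zG(hz)\le G(h)+P(h)\sqrt{\kappa E}$. Let $W$ be the event that the trajectory has a prefix in $\mathcal S$. Then

$$H_{\beta\gamma}(A_x,B_x)\le\sum_{h\in\mathcal S}G(h)+P(W)\sqrt{\kappa E}.\tag{8}$$

Let $h=gv\in\mathcal S$ have length $t$, and let $u$ be the state reached after $g$. Since $g$ is not high, $\beta Q(g)\ge P(g)$. Therefore
$$G(gv)\le P(g)\big(K_{t,u}(v)-\gamma L_{t,u}(v)\big)_+.$$
Sum over $v$ and $g$. The histories of length $t$ contribute at most $\max_uH_\gamma(K_{t,u},L_{t,u})$ to the sum in (8).

Finally, $Q(W)\le P(W)/\beta$. By Cauchy–Schwarz and (7),
$$P(W)(1-\beta^{-1/2})^2\le\big(\sqrt{P(W)}-\sqrt{Q(W)}\big)^2\le\mathrm{Hel}^2(P,Q)\le\kappa E.$$
Substituting both estimates into (8) proves the lemma. ∎

Define
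$$f(r)=\frac{r^\alpha-1-\alpha(r-1)}{\alpha-1},\qquad\varphi(t)=\frac{e^{(\alpha-1)t}-1}{\alpha-1},$$
with $f(r)=r\log r-r+1$ and $\varphi(t)=t$ when $\alpha=1$. Then $f(1)=f'(1)=0$ and $f''(r)=\alpha r^{\alpha-2}>0$. The function $\varphi$ is increasing, with $\varphi(t)=t+O(t^2)$ near $0$ and $\varphi(t)\le te^{\alpha t}$. For a pair of finite divergence, direct calculation gives

$$\varphi(D(P\|Q))=\sum_yQ(y)\,f\!\left(\frac{P(y)}{Q(y)}\right).\tag{9}$$

A term with $Q(y)=0<P(y)$ is read as $P(y)\lim_{r\to\infty}f(r)/r$. Terms with $P(y)=Q(y)=0$ are omitted.

**Lemma 7 (separated scales).** *For all $N$ and $\eta>0$, there are numbers $1<\gamma_j<r_j$ and $m_j>0$, for $1\le j\le N$, such that $m_j(r_j-\gamma_j)=f(r_j)$ and*
$$\sum_{j=1}^Nm_jH_{\gamma_j}(P,Q)\le(1+\eta)\,\varphi(D(P\|Q))$$
*for every pair $(P,Q)$ of finite divergence.*

*Proof.* For $r_j>1$, write the tangent line to $f$ at $r_j$ as $r\mapsto m_j(r-\gamma_j)$. Strict convexity gives $m_j>0$ and $1<\gamma_j<r_j$. The function $g_j(r)=m_j(r-\gamma_j)_+$ satisfies $g_j\le f$. Moreover, $m_j=f'(r_j)\to0$ as $r_j\downarrow1$.

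We choose the $r_j$ successively so that $\sum_{i\le j}g_i\le(1+j\eta/N)f$. Any $r_1>1$ works. For $j>1$, put $\gamma=\min_{i<j}\gamma_i$ and choose $r_j$ so that
$$m_j\le\frac\eta N\cdot\frac{f(\gamma)}{\gamma-1}.$$
On $[0,\gamma]$, the earlier $g_i$ vanish and $g_j\le f$. On $[\gamma,\infty)$, convexity gives $f(r)\ge f(\gamma)(r-1)/(\gamma-1)$, so $g_j(r)\le m_j(r-1)\le(\eta/N)f(r)$. This completes the induction.

Thus $\sum_jg_j\le(1+\eta)f$. Evaluate at $P(y)/Q(y)$, multiply by $Q(y)$, taking a limit if $Q(y)=0$, and sum using (9). ∎

**Proof of part 1.** Choose $\eta\in(0,1)$ with

$$\rho k(1+\eta)<N(1-\eta).\tag{10}$$

Take $\gamma_j,r_j,m_j$ from Lemma 7. Then choose $\beta>1$ so close to $1$ that $m_j(r_j-\beta\gamma_j)\ge(1-\eta)f(r_j)$ for all $j$.

Identify $X$ with $\{1,\dots,N\}$. For small $\tau>0$, define $A,B:X\to2$ by
$$q_j=\frac\tau{f(r_j)},\qquad A_j=\mathrm{coin}(r_jq_j),\qquad B_j=\mathrm{coin}(q_j).$$
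In (9), outcome $1$ contributes $\tau$. Outcome $0$ has likelihood ratio $1+O(\tau)$, so it contributes $O(\tau^2)$. Hence

$$D(A\|B)=\tau+O(\tau^2).\tag{11}$$

Considering outcome $1$ alone, we also have

$$m_jH_{\beta\gamma_j}(A_j,B_j)\ge m_jq_j(r_j-\beta\gamma_j)\ge(1-\eta)\tau.\tag{12}$$

Put $E=\rho D(A\|B)$, and suppose that some sound theory of width $k$ has $\operatorname{dist}_{\mathcal T}(A,B)<E$. Take a factorisation from Lemma 5. Let $(P_i,Q_i)$ be the $k$ pairs belonging to step $t$. By data processing and Lemma 7,

$$\sum_{j=1}^Nm_j\max_uH_{\gamma_j}(K_{t,u},L_{t,u})\le\sum_{i=1}^k\sum_{j=1}^Nm_jH_{\gamma_j}(P_i,Q_i)\le k(1+\eta)\,\varepsilon_te^{\alpha E}.\tag{13}$$

Apply Lemma 6 to input $j$ with $\gamma=\gamma_j$, multiply by $m_j$, and sum over $j$. By (12) and (13),
$$N(1-\eta)\tau\le k(1+\eta)Ee^{\alpha E}+CE^{3/2},\qquad C=\frac{\kappa^{3/2}\sum_jm_j}{(1-\beta^{-1/2})^2}.$$
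By (11), the right side is $\rho k(1+\eta)\tau+O(\tau^{3/2})$. The implied constant depends on neither the theory nor the factorisation. For sufficiently small $\tau$, this contradicts (10). ∎

Parts 1 and 2, with $N>k$ and $\rho>1$, rule out completeness at width $k$ in all cases except $\otimes$ with $\alpha\in\{0,\infty\}$. In those cases Coin has width $1$ and is complete by Theorem A. This proves the last assertion of Theorem B.

## 6. Proof of Theorem C

By (1), $D$ is compositional. Let $\Delta$ be any compositional function that agrees with $D$ on coins.

**$D$ is the greatest.** In a decomposition (4), compositionality gives
$$\Delta(P\|Q)\le d(p,q)+\max_i\Delta(P_i\|Q_i).$$
By induction, $\Delta(P\|Q)$ is at most the sum of any schedule on which $(P,Q)$ runs. Theorem 2 gives $\Delta\le D$.

**Uniqueness for $\alpha\notin(0,1)$.** The reverse inequality is a standard hypothesis-testing argument. Taking $K=L$ shows that $\Delta$ satisfies data processing. Using the channels $z\mapsto\delta_z\otimes P$ and $z\mapsto\delta_z\otimes Q$, induction then gives $\Delta(P^{\otimes n}\|Q^{\otimes n})\le n\Delta(P\|Q)$. So for every event $W\subseteq Y^n$,

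$$n\Delta(P\|Q)\ge d\big(P^{\otimes n}(W),Q^{\otimes n}(W)\big).\tag{14}$$

For $\alpha=0$, take $n=1$ and $W=\operatorname{supp}P$. If $\alpha\ge1$ and $Q(y)=0<P(y)$, then $n=1$ and $W=\{y\}$ give $\Delta(P\|Q)=\infty$. In the remaining cases, $\operatorname{supp}P\subseteq\operatorname{supp}Q$.

* For $\alpha=\infty$, take $n=1$ and a singleton $W$ maximising $P/Q$.
* For $1<\alpha<\infty$, partition $(\operatorname{supp}P)^n$ by empirical distribution into at most $(n+1)^{|Y|}$ classes. Both product distributions are constant on each class, so
$$\sum_WP^{\otimes n}(W)^\alpha\,Q^{\otimes n}(W)^{1-\alpha}=e^{(\alpha-1)nD(P\|Q)}.$$
For the class with the largest term, the right side of (14) is at least $nD(P\|Q)-|Y|\log(n+1)/(\alpha-1)$. Divide by $n$ and let $n\to\infty$.
* For $\alpha=1$, let $0<R<D(P\|Q)$ and $W=\{P^{\otimes n}>e^{nR}Q^{\otimes n}\}$. Then $Q^{\otimes n}(W)\le e^{-nR}$, and $P^{\otimes n}(W)\to1$ by the law of large numbers. Since $d(p,q)\ge p\log(1/q)-\log2$, (14) gives $\Delta(P\|Q)\ge R$.

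In each case $\Delta\ge D$.

**Non-uniqueness for $0<\alpha<1$.** It is known that binary tests on tensor powers do not recover $D_\alpha$ in this range [11]. We need more, namely a compositional function different from $D$. Define
$$\Delta_*(P\|Q)=\sup_{K,L}\big[D(P;K\|Q;L)-D(K\|L)\big],$$
where $K,L:Y\to2$ range over channels with $D(K\|L)<\infty$. Taking $K=L$ gives $\Delta_*\ge0$, and (1) gives $\Delta_*\le D$. On coins, taking $K=L=\mathrm{id}$ gives $\Delta_*=D$.

To check compositionality, let $A,B:Y\to Y'$ and suppose $\varepsilon=\max_y\Delta_*(A_y\|B_y)<\infty$. Let $K,L:Y'\to2$ have finite divergence. Applying the definition of $\Delta_*$ to each column gives $D(A;K\|B;L)\le\varepsilon+D(K\|L)$. Therefore
$$D(P;A;K\|Q;B;L)\le\Delta_*(P\|Q)+\varepsilon+D(K\|L).$$
Subtracting $D(K\|L)$ and taking the supremum gives $\Delta_*(P;A\|Q;B)\le\Delta_*(P\|Q)+\varepsilon$.

It remains to show that $\Delta_*\ne D$. Take $P=(\frac12,\frac12,0)$ and $Q=(0,\frac12,\frac12)$, so that $D(P\|Q)=\log2/(1-\alpha)$. For nonnegative vectors, put $Z(a,b)=\sum_ia_i^\alpha b_i^{1-\alpha}$. This function is concave and homogeneous of degree one, hence superadditive. Let $\mu=\min(\alpha,1-\alpha)>0$. We claim that for all $K,L:\{1,2,3\}\to2$,

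$$2Z(P;K,\ Q;L)=Z(K_1+K_2,\ L_2+L_3)\ge2^\mu Z(K_2,L_2).\tag{15}$$

By concavity, it suffices to check this when $K_1$ and $L_3$ are point masses. If they are equal, superadditivity gives the lower bound $1+Z(K_2,L_2)\ge2Z(K_2,L_2)$. If they differ, adding $K_1$ at least doubles $K_2$ in one coordinate, and adding $L_3$ at least doubles $L_2$ in the other. So the two summands of $Z(K_2,L_2)$ grow by factors of at least $2^\alpha$ and $2^{1-\alpha}$. This proves (15).

Taking logarithms in (15), and using $D(K_2\|L_2)\le D(K\|L)$, we get
$$\Delta_*(P\|Q)\le\frac{(1-\mu)\log2}{1-\alpha}<D(P\|Q).\qquad∎$$
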